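\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divg}{div}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\J}{\mathbf J}
\newcommand{\E}{\mathbf E}
\newcommand{\D}{\mathbf D}
\newcommand{\W}{\mathbf W}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\e}{\mathbf e}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Maxwell type systems with unbounded resistivity]
{Regularity of weak solutions to Maxwell type systems with unbounded resistivity and to the steady MHD system with ion slip}
\author{Claude}
\date{Autonomous unpublished manuscript}

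\begin{abstract}
We prove H\"older continuity of weak solutions to three-dimensional quasilinear systems of Maxwell type whose resistivity is unbounded and anisotropic, provided that it varies slowly with the magnetic field. Without slow variation, solutions can be unbounded even for a smooth resistivity growing like an arbitrarily small power of the field. As an application, every finite energy weak solution of the steady MHD system with ion slip is smooth up to the boundary when the data are smooth. In particular, classical solutions exist for forces of any size.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The steady MHD system with ion slip}\

A viscous, incompressible, partially ionized gas is commonly modelled by
\begin{equation*}
\begin{cases}
\uu_t-\Delta\uu+(\uu\cdot\nabla)\uu+\nabla p-\J\times\B=\f,\\
\B_t+\curl\big(R(x,\B)\J-\uu\times\B\big)=\curl\g,\\
\divg\uu=\divg\B=0,\qquad \J=\curl\B.
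\end{cases}
\end{equation*}
The unknowns are the velocity $\uu$, the pressure $p$ and the magnetic field $\B$, while $\f$ and $\g$ are given forces. The resistivity $R$ is defined by the generalized Ohm's law
\begin{equation}\label{ohm}
R(x,\B)\J=\beta_1\J+\beta_2\,\J\times\B+\beta_3\,\B\times(\J\times\B).
\end{equation}
The three terms describe Ohmic resistance, the Hall effect and \emph{ion slip}. The last one, also called ambipolar diffusion, comes from the drift of the ions through the neutral gas; see \cite{Cowling}.

For the evolution problem there are results on uniqueness \cite{Maiellaro}, on solvability near a given solution \cite{MS}, and on local solvability, small data and regularity criteria \cite{FJNZ}. We consider the steady problem in a bounded domain $\Om\subset\R^3$:
\begin{equation}\label{MHD}
\begin{cases}
-\Delta\uu+(\uu\cdot\nabla)\uu+\nabla p-\J\times\B=\f&\text{in }\Om,\\
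\curl\E=0,\quad \E=R(x,\B)\J-\uu\times\B-\g&\text{in }\Om,\\
\divg\uu=\divg\B=0,\quad \J=\curl\B&\text{in }\Om,\\
\uu=0&\text{on }\p\Om.
\end{cases}
\end{equation}
With $\nu$ the outer normal, we impose on $\p\Om$ one of the conditions
\begin{equation}\label{BC}
\text{(I)}\quad \B\times\nu=0,\qquad\qquad\text{(II)}\quad \B\cdot\nu=0,\quad \E\times\nu=0.
\end{equation}
Condition (II) describes a perfectly conducting wall.

When $\beta_3=0$, Chae and Wolf \cite{CW} proved partial regularity of suitable weak solutions, and Zeng \cite{Zeng} constructed weak solutions. Zeng and Zhang \cite{ZZ} obtained H\"older continuous solutions for small forces, and proved regularity under the assumption that $\B$ is bounded. When $\beta_3>0$, we know of no regularity theorem, not even a partial one, for large forces.

The difficulty is already present in the system of Maxwell type
\begin{equation}\label{model}
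\curl\big(R(x,\B)\curl\B\big)=0,\qquad\divg\B=0.
\end{equation}
This system is invariant under $\B(x)\mapsto\B(\lambda x)$, so the energy space $H^1$ is supercritical. If $R$ is bounded and uniformly positive, then solutions are nevertheless H\"older continuous, as shown by Yin \cite{Yin02,Yin04} and by Kang and Kim \cite{KK02,KK11}. One writes $R\curl\B=\nabla\varphi$, applies the De Giorgi--Nash theorem to
\begin{equation}\label{scalar}
\divg(R^{-1}\nabla\varphi)=0,
\end{equation}
and returns to $\B$ through a $\divg$-$\curl$ system. The same reduction is used for the Hall term in \cite{ZZ}, and we use it here as well.

However, the symmetric part of \eqref{ohm} has the eigenvalues $\beta_1$ and $\beta_1+\beta_3|\B|^2$. Thus \eqref{scalar} is uniformly elliptic only if $\B$ is bounded, which is what has to be proved. The theory of nonuniformly elliptic equations \cite{MSt,Tru} gives local boundedness of $\varphi$. From this one finds that the mean of $\B$ over a ball of radius $r$ is $O(\log(1/r))$, so the ellipticity ratio at scale $r$ is at most a power of $\log(1/r)$. Information of this kind does not imply continuity in three dimensions; see Zhong \cite{Zhong}, and Guerra's counterexample \cite{Guerra} to De Giorgi's continuity conjecture.

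We therefore use the shape of the resistivity as well as its size. Equation \eqref{scalar} is studied on thin boxes adapted to $R$ at the local mean value of $\B$. To make it uniformly elliptic there in an integral sense, we must bound the mean oscillation of $\B$ on these boxes, whatever their eccentricity. For flat boxes this follows from a trace inequality. For needles of aspect ratio $\kappa$ the trace inequality loses a factor $\log\kappa$. But needles occur only when the current prefers one direction, and in that case the scaled energy gains a negative power of $\kappa$. The gain outweighs the loss.

\subsection{Main results}\

In Theorems \ref{exist} and \ref{regular}, $\Om$ is bounded and simply connected, with smooth connected boundary. We assume that
\[
\beta_1,\beta_2,\beta_3\in L^\infty(\Om),\quad \beta_1,\beta_3\ge\lambda>0,\quad \f\in L^2(\Om,\R^3),\quad \g\in L^\infty(\Om,\R^3).
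\]
Let $X$ be the space of divergence free fields in $H_0^1(\Om,\R^3)$. Let $V$ be the space of divergence free fields in $H^1(\Om,\R^3)$ with $\B\times\nu=0$ in case (I) and $\B\cdot\nu=0$ in case (II).

A pair $(\uu,\B)\in X\times V$ is a \emph{finite energy weak solution} of \eqref{MHD}--\eqref{BC} if $\J\times\B\in L^2(\Om,\R^3)$ and
\begin{equation}\label{weak}
\int_\Om\nabla\uu:\nabla\vv+(\uu\cdot\nabla)\uu\cdot\vv=\int_\Om(\J\times\B+\f)\cdot\vv,\qquad \int_\Om\E\cdot\curl\D=0
\end{equation}
for all $\vv\in X$ and $\D\in V\cap W^{1,3}(\Om,\R^3)$. The condition on $\J\times\B$ says that the dissipation $\int R\J\cdot\J$ is finite, and it gives $\E\in L^{3/2}$. No energy inequality is assumed.

\begin{Thm}\label{exist}
Problem \eqref{MHD}--\eqref{BC} has a finite energy weak solution.
\end{Thm}

\begin{Thm}\label{regular}
For every finite energy weak solution of \eqref{MHD}--\eqref{BC}, we have $\uu\in H^2(\Om,\R^3)$ and $\B\in C^{0,\alpha}(\overline\Om,\R^3)$ for some $\alpha>0$. If $\beta_1,\beta_2,\beta_3,\f,\g$ are smooth on $\overline\Om$, then so are $\uu$ and $\B$.
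\end{Thm}

Hence classical solutions exist for all smooth data, with no restriction on their size. The Hall coefficient is arbitrary and may vanish. The lower bound on $\beta_3$ is used in the proof.

Theorem \ref{regular} follows from a general result. We call a Borel map $G$ from $\R^3$ to the symmetric $3\times3$ matrices \emph{slowly varying} if there are $K,N\ge1$ such that
\begin{equation}\label{slow}
I\le G(\zeta)\le K(1+|\zeta-\zeta'|)^N\,G(\zeta')\qquad\text{for all }\zeta,\zeta'\in\R^3.
\end{equation}
The condition is modelled on H\"ormander's temperate metrics \cite{Hor}. We write
\[
|\xi|_\zeta^2=G(\zeta)\xi\cdot\xi,\qquad |\xi|_{\zeta,*}^2=G(\zeta)^{-1}\xi\cdot\xi .
\]
Examples are $(1+|\zeta|)^NI$, $I+\zeta\otimes\zeta$, and the metric of ion slip,
\begin{equation}\label{slip}
|\xi|_\zeta^2=|\xi|^2+|\xi\times\zeta|^2,
\end{equation}
which satisfies \eqref{slow} with $K=N=2$.

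\begin{Thm}\label{general}
Let $O\subset\R^3$ be open, let $G$ be slowly varying, and let $\mu$ be a Lipschitz, symmetric, uniformly positive matrix function on $O$. Let $\B\in H^1_\loc(O,\R^3)$ and $\E\in L^1_\loc(O,\R^3)$, and put $\J=\curl(\mu\B)$. Assume that
\[
\divg\B=0,\qquad\curl\E=0,\qquad |\J|_\B\in L^2_\loc(O),\qquad |G(\B)|\in L^q_\loc(O)
\]
for some $q\in(3/2,\infty)$, and that for some constants $L,L_0>0$
\begin{equation}\label{ineq}
|\J|_\B^2+|\E|_{\B,*}^2\le L\,\E\cdot\J+L_0\qquad\text{a.e. in }O.
\end{equation}
Then $\B$ is locally H\"older continuous in $O$.
\end{Thm}

\begin{Rem}\label{rem}
The condition on $|G(\B)|$ is automatic if $|G(\zeta)|\le C(1+|\zeta|)^m$ with $m<4$, since $\B\in L^6_\loc$. Inequality \eqref{ineq} holds if $\E=R(x,\B)\J-\W$, where $|\W|_{\B,*}\le M$ and
\begin{equation}\label{struct}
R(x,\zeta)\xi\cdot\xi\ge\lambda|\xi|_\zeta^2,\qquad |R(x,\zeta)\xi\cdot\xi'|\le\Lambda|\xi|_\zeta|\xi'|_\zeta .
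\end{equation}
Indeed, then $|\E|_{\B,*}\le\Lambda|\J|_\B+M$ and $\E\cdot\J\ge\frac\lambda2|\J|_\B^2-\frac{M^2}{2\lambda}$. Neither symmetry nor continuity of $R$ is needed. The choice $G=I$ is the uniformly elliptic case.
\end{Rem}

Slow variation cannot be replaced by any power bound on the resistivity.

\begin{Thm}\label{example}
Let $O=\{|x|<1/e\}$ and $\delta>0$. There is a symmetric matrix function $R\in C^\infty(O\times\R^3)$ with
\[
I\le R(x,\zeta)\le C(1+|\zeta|)^\delta I
\]
such that \eqref{model} has a weak solution $\B\in H^1(O,\R^3)$ with $R(x,\B)\curl\B\in L^2(O,\R^3)$ and $|\B(x)|\to\infty$ as $x\to0$.
\end{Thm}

Section 2 collects notation and auxiliary estimates. Existence is proved in Section 3. Theorem \ref{general} is proved in Section 4 and applied to \eqref{MHD} in Section 5. The unbounded solution is constructed in Section 6.

\section{Preliminaries}

The ball of radius $r$ about $x$ is $U_r(x)$, and $U_r=U_r(0)$. The mean of $\B$ over $U_r(x)$ is $\B_{x,r}$, and
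\[
d(x,r)=\frac1r\int_{U_r(x)}|\nabla\B|^2,\qquad j(x,r)=\frac1r\int_{U_r(x)}|\J|^2 .
\]
Matrices carry the operator norm. Suprema and oscillations of measurable functions are essential ones.

We need the following classical facts. For (i) see \cite{AS} and \cite[Chapter 7]{CDK}, for (ii) see \cite[Chapters IV and IX]{Galdi}, and for (iii) see \cite[Chapter 3]{Tro}.

\begin{Lem}\label{classical}
Let $\Om$ be as in Section 1.2, $k\ge0$ and $0<\alpha<1$.
\begin{itemize}
\item[(i)] If $\B\in V$, then $\|\B\|_{H^1}\le C\|\curl\B\|_{L^2}$. If also $\curl\B\in C^{k,\alpha}(\overline\Om)$, then $\B\in C^{k+1,\alpha}(\overline\Om)$.
\item[(ii)] A weak solution $\uu\in X$ of the steady Navier--Stokes equations with force in $L^2$ belongs to $H^2$. A weak solution $\uu\in X$ of the Stokes system belongs to $W^{2,6}$ if the force is in $L^6$, and to $C^{k+2,\alpha}(\overline\Om)$ if the force is in $C^{k,\alpha}(\overline\Om)$.
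\item[(iii)] Let $a,\mathbf F\in C^{k,\alpha}(\overline\Om)$, with $a$ uniformly elliptic. If $\varphi\in H^1(\Om)$ solves $\divg(a\nabla\varphi+\mathbf F)=0$ with either $\varphi=0$ or $(a\nabla\varphi+\mathbf F)\cdot\nu=0$ on $\p\Om$, then $\varphi\in C^{k+1,\alpha}(\overline\Om)$.
\end{itemize}
\end{Lem}

The next estimate for the $\divg$-$\curl$ system is obtained by Campanato's method.

\begin{Lem}\label{divcurl}
Let $U$ be a ball, let $\mu$ be as in Theorem \ref{general}, and let $\B\in H^1(U,\R^3)$ satisfy $\divg\B=0$ and $\curl(\mu\B)=\J$. There are $r_0=r_0(\mu)\in(0,1]$ and $C=C(\mu,\|\B\|_{L^6(U)})$ such that, if $U_\rho(x)\subset U$ and $r\le\rho\le r_0$,
\[
d(x,r)\le C\Big(\frac r\rho\,d(x,\rho)+\sup_{r\le s\le\rho}j(x,s)+\rho\Big).
\]
\end{Lem}

\begin{proof}
The constant coefficient operator $\mathcal D\vv=(\curl(\mu(x)\vv),\divg\vv)$ has injective symbol. Hence $\|\nabla\vv\|_{L^2}\le C\|\mathcal D\vv\|_{L^2}$ on $H^1_0$. For $s\le\rho$, let $\ww\in H_0^1(U_s(x))$ solve $\int\mathcal D\ww\cdot\mathcal D\vv=\int\mathcal D\B\cdot\mathcal D\vv$ for all $\vv\in H_0^1(U_s(x))$. On $U_s(x)$ we have $|\mathcal D\B|\le|\J|+Cs|\nabla\B|+C|\B|$ and $\int|\B|^2\le Cs^2$. Therefore
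\[
s^{-1}\|\nabla\ww\|_{L^2}^2\le C\big(j(x,s)+s^2d(x,s)+s\big).
\]
The field $\B-\ww$ solves an elliptic system with constant coefficients, so its Dirichlet integral over $U_{\theta s}(x)$ is at most $C\theta^3$ times that over $U_s(x)$. Thus
\[
d(x,\theta s)\le C(\theta^2+\theta^{-1}s^2)\,d(x,s)+C\theta^{-1}\big(j(x,s)+s\big),
\]
where the first constant depends only on $\mu$. Fix $\theta$ and then $r_0$ so that the coefficient of $d(x,s)$ is at most $\theta$, and iterate from $s=\rho$.
\end{proof}

We also use a local maximum estimate of the type in \cite{MSt,Tru}.

\begin{Lem}\label{sup}
Let $1<p\le\infty$ and $1<q<\infty$ satisfy $\frac1p+\frac1q<\frac23$, and put $\frac1t=\frac12-\frac1{2p}$. Let $a\in L^q(U_\rho)$ and $b\in L^p(U_\rho)$ with $a,b\ge1$. Suppose that $0\le v\in W^{1,1}(U_\rho)\cap L^t(U_\rho)$ and
\[
\int\eta^2a^{-1}|\nabla(v-k)_+|^2\le A\int_{\{v>k\}}b\,\big[(v-k)^2(\eta^2+|\nabla\eta|^2)+\eta^2\big]
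\]
for all $k\ge0$ and all Lipschitz $\eta$ with compact support in $U_\rho$. Then $\sup_{U_{\rho/2}}v\le C(1+\|v\|_{L^t})$, where $C$ depends only on $p,q,\rho,A,\|a\|_{L^q},\|b\|_{L^p}$.
\end{Lem}

\begin{proof}
Let $s=2q/(q+1)$. Its Sobolev exponent satisfies $\frac1{s^*}=\frac16+\frac1{2q}<\frac1t$. For $k\ge1$ put
\[
\rho_i=\tfrac\rho2(1+2^{-i}),\qquad k_i=k(1-2^{-i}),\qquad Y_i=\|(v-k_i)_+\|_{L^t(U_{\rho_i})}.
\]
The set $A_i=U_{\rho_i}\cap\{v>k_{i+1}\}$ satisfies $|A_i|^{1/t}\le2^{i+1}Y_i/k$. Let $w=\eta(v-k_{i+1})_+$, where $\eta$ is a standard cutoff between $U_{\rho_{i+1}}$ and $U_{\rho_i}$. The hypothesis and the inequalities of Sobolev and H\"older give
\[
\|w\|_{L^{s^*}}^2\le C\|a\|_{L^q}\int a^{-1}|\nabla w|^2\le C\big(4^iY_i^2+|A_i|^{2/t}\big)\le C4^iY_i^2 .
\]
Since $Y_{i+1}\le\|w\|_{L^{s^*}}|A_i|^{1/t-1/s^*}$, we get $Y_{i+1}/k\le C4^i(Y_i/k)^{2-t/s^*}$. The exponent exceeds $1$, so $Y_i\to0$ if $k$ is a large multiple of $1+Y_0$.
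\end{proof}

The last lemma compares averages. Part (ii) is an elementary form of Adams' trace inequality \cite{Adams}. Its constant does not depend on the thickness of the box.

\begin{Lem}\label{means}
Let $U$ be a ball and $\B\in H^1(U,\R^3)$.
\begin{itemize}
\item[(i)] If $U_s(y)\subset U_r(x)\subset U$, then
\[
|\B_{y,s}-\B_{x,r}|\le C\log(2r/s)\,\sup\{d(z,\tau)^{1/2}:U_s(y)\subset U_\tau(z)\subset U_r(x)\}.
\]
\item[(ii)] Suppose that $d\le D$ on all balls contained in $U$. Let $P$ be a rectangular box with center $x$ and half-sides $\ell_1\ge\ell_2\ge\ell_3$, and let $U_{4\ell_1}(x)\subset U$. Then for all $\zeta\in\R^3$ and $1\le p<\infty$,
\[
\Big(\frac1{|P|}\int_P|\B-\zeta|^p\Big)^{1/p}\le C(p,D)+\sup_{z\in P}|\B_{z,\ell_2}-\zeta| .
\]
\end{itemize}
\end{Lem}

\begin{proof}
By Poincar\'e's inequality,
\begin{equation}\label{poinc}
|\B_{z',\tau'}-\B_{z,\tau}|\le C\,d(z,\tau)^{1/2}\qquad\text{if }U_{\tau'}(z')\subset U_\tau(z),\quad \tau'\ge\tau/2 .
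\end{equation}
A chain of nested balls from $U_s(y)$ to $U_r(x)$ gives (i).

In (ii) we may take $p\ge2$. Put $s_i=2^{-i}\ell_2$ and $h_i(z)=\B_{z,s_{i+1}}-\B_{z,s_i}$. Then $\B(z)-\B_{z,\ell_2}=\sum_{i\ge0}h_i(z)$ for a.e. $z\in P$. By \eqref{poinc} and the bound on $d$, we have $|h_i(z)|^p\le C\,d(z,s_i)$.

The $\ell_2$-neighbourhood $P^+$ of $P$ is covered by $C\ell_1/\ell_2$ balls of radius $\ell_2$ centered in $P^+$. Hence $\int_{P^+}|\nabla\B|^2\le C\ell_1$. Also $|P\cap U_{s_i}(w)|\le Cs_i^2\ell_3$ for every $w$. By Fubini's theorem,
\[
\frac1{|P|}\int_P|h_i|^p\le\frac{C}{|P|\,s_i}\int_{P^+}|\nabla\B(w)|^2\,|P\cap U_{s_i}(w)|\,dw\le\frac{Cs_i\ell_3\ell_1}{|P|}\le C2^{-i}.
\]
Take $p$-th roots and sum over $i$.
\end{proof}

\section{Existence of weak solutions}

For the resistivity \eqref{ohm} we have
\begin{equation}\label{form}
R(x,\zeta)\xi\cdot\xi'=\beta_1\,\xi\cdot\xi'+\beta_2\,(\xi\times\zeta)\cdot\xi'+\beta_3\,(\xi\times\zeta)\cdot(\xi'\times\zeta).
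\end{equation}
So \eqref{struct} holds with the metric \eqref{slip}. The construction is the usual Galerkin argument; compare \cite{Zeng} for $\beta_3=0$.

\begin{proof}[Proof of Theorem \ref{exist}]
Choose increasing finite-dimensional subspaces whose union is dense in $X\times(V\cap W^{1,3})$, and restrict \eqref{weak} to them. Test with $(\vv,\D)=(\uu,\B)$ and add the two equations. The convective term vanishes, and $(\J\times\B)\cdot\uu+(\uu\times\B)\cdot\J=0$. What remains is
\[
\int_\Om|\nabla\uu|^2+R(x,\B)\J\cdot\J=\int_\Om\f\cdot\uu+\g\cdot\J .
\]
By \eqref{form}, Lemma \ref{classical}(i) and Brouwer's theorem, there are Galerkin solutions $(\uu_n,\B_n)$ with
\[
\|\uu_n\|_{H^1}+\|\B_n\|_{H^1}+\|\J_n\times\B_n\|_{L^2}\le C .
\]
A subsequence converges to some $(\uu,\B)$, weakly in $H^1$ and strongly in $L^4$. Hence $\J_n\times\B_n\rightharpoonup\J\times\B$ in $L^2$. The fields $\B_n\times(\J_n\times\B_n)$ are bounded in $L^{3/2}$, so they converge weakly there to $\B\times(\J\times\B)$. We can now pass to the limit in \eqref{weak}, and extend it to all test functions by density.
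\end{proof}

\section{Regularity of Maxwell type systems}

In this section the hypotheses of Theorem \ref{general} are in force. Fix $x_0\in O$ and $r_*\le r_0$ with $U_{8r_*}(x_0)\Subset O$. Constants may depend on the data and on the solution in this ball, but not on the points and radii used below. Put
\[
\mathcal E=|\J|_\B^2+|\E|_{\B,*}^2 .
\]
Since $|\E\cdot\J|\le|\E|_{\B,*}|\J|_\B$, inequality \eqref{ineq} gives $\mathcal E\le L^2|\J|_\B^2+2L_0$. So $\mathcal E$ is integrable. Moreover
\begin{equation}\label{Ebound}
|\E|^2\le|G(\B)|\,\mathcal E,
\end{equation}
and therefore $\E\in L^s$ with $s=2q/(q+1)>6/5$. Thus $\E=\nabla\varphi$ in $U_{8r_*}(x_0)$, where $\varphi\in W^{1,s}\subset L^2$. We denote by $\omega(x,r)$ the oscillation of $\varphi$ on $U_r(x)$.

We do not yet know that $\varphi\in H^1$, so the energy inequality needs a proof. We cut off where $\B$ is large, a device familiar from density theorems for weighted Sobolev spaces \cite{CPSC}.

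\begin{Lem}\label{energy}
Let $\Phi$ be Lipschitz, piecewise $C^1$ and nondecreasing, with $\Phi=0$ wherever $\Phi'=0$. At corners, $\Phi'$ denotes the left derivative. For every Lipschitz $\eta$ with compact support in $U_{8r_*}(x_0)$,
\begin{equation}\label{cacc}
\int\eta^2\Phi'(\varphi)\,\mathcal E\le2L_0\int\eta^2\Phi'(\varphi)+4L^2\int\frac{\Phi(\varphi)^2}{\Phi'(\varphi)}\,|\nabla\eta|_{\B,*}^2,
\end{equation}
where $0/0=0$. The same holds with $-\varphi$ in place of $\varphi$.
\end{Lem}

\begin{proof}
Let $T_n$ be truncation at the levels $\pm n$. Let $\chi$ be $1$ on $[0,1]$, $0$ on $[2,\infty)$, and affine in between. Put
\[
w_n=\eta^2\,T_n(\Phi(\varphi))\,\chi(|\B|/n^2).
\]
By \eqref{slow} and \eqref{Ebound}, $\nabla\varphi$ is square integrable on $\{|\B|\le2n^2\}$. Hence $w_n\in H_0^1$. Since $\J$ is a curl, $\int\J\cdot\nabla w_n=0$.

The term in which the derivative falls on $\chi$ is at most $Cn^{-1}\int|\J||\nabla\B|$, and so tends to $0$. The other terms converge by dominated convergence, because $|\E\cdot\J|\le\mathcal E$ and $\varphi,\J\in L^2$. Thus
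\[
\int\eta^2\Phi'(\varphi)\,\E\cdot\J=-2\int\eta\,\Phi(\varphi)\,\J\cdot\nabla\eta .
\]
Now use \eqref{ineq}, the bound $|\J\cdot\nabla\eta|\le\mathcal E^{1/2}|\nabla\eta|_{\B,*}$ and Young's inequality. The argument applies equally to $(-\J,-\E)$.
\end{proof}

The first consequence is a scale-invariant bound.

\begin{Lem}\label{first}
The function $\varphi$ is bounded in $U_{4r_*}(x_0)$, and
\begin{equation}\label{jomega}
j(x,r)\le C\big(\omega(x,2r)^2+r^2\big)\qquad\text{if }U_{2r}(x)\subset U_{4r_*}(x_0).
\end{equation}
Furthermore, $d\le C$ on all balls contained in $U:=U_{2r_*}(x_0)$, and
\begin{equation}\label{log}
|G(\B_{x,r})|\le C\log^N(1/r)\qquad\text{for }x\in U_{r_*}(x_0),\quad r\le r_*/2 .
\end{equation}
\end{Lem}

\begin{proof}
Take $\Phi(\tau)=(\tau-k)_+$ in \eqref{cacc}, and use \eqref{Ebound} and $|\nabla\eta|_{\B,*}\le|\nabla\eta|$. Then Lemma \ref{sup} applies to $(\pm\varphi)_+$ with $a=|G(\B)|$, $b=1$ and $p=\infty$. Hence $\varphi$ is bounded in $U_{4r_*}(x_0)$.

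Taking $\Phi(\tau)=\tau-c$, with $c$ the mean of $\varphi$ over $U_{2r}(x)$, gives \eqref{jomega}. Lemma \ref{divcurl} with $\rho=r_*$ now bounds $d(x,r)$ for $x\in U$ and $r\le r_*$. For larger balls in $U$ the bound is trivial. Finally, Lemma \ref{means}(i) gives $|\B_{x,r}|\le C\log(1/r)$, and \eqref{log} follows from \eqref{slow}.
\end{proof}

Choose $r_1\le r_*/2$ so small that $27\,|G(\B_{x,r})|\,r\le r_*$ for all $x\in U_{r_*}(x_0)$ and $r\le r_1$. This is possible by \eqref{log}. For such $x$ and $r$, put $\zeta=\B_{x,r}$. Let $1\le g_1\le g_2\le g_3$ be the eigenvalues of $G(\zeta)$, with orthonormal eigenvectors $\e_1,\e_2,\e_3$. Let $P(x,r)$ be the box with center $x$, axes $\e_i$ and half-sides
\[
\ell_i=r\sqrt{g_1/g_i}.
\]
From \eqref{slow}, with the roles of $\zeta$ and $\zeta'$ taken in both orders,
\begin{equation}\label{compare}
w^{-1}|\xi|_{\zeta,*}^2\le|\xi|_{\B,*}^2\le w\,|\xi|_{\zeta,*}^2,\qquad w=K(1+|\B-\zeta|)^N .
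\end{equation}
The following lemma is the main step.

\begin{Lem}\label{box}
For each $p<\infty$ there is $C_p$ such that, for all $x\in U_{r_*}(x_0)$ and $r\le r_1$,
\[
\frac1{|P(x,r)|}\int_{P(x,r)}|\B-\B_{x,r}|^p\le C_p .
\]
\end{Lem}

\begin{proof}
Put $\kappa=\sqrt{g_2/g_1}$, so that $\ell_2=r/\kappa$. By the choice of $r_1$, we have $27\kappa^2r\le r_*\le1$ and $U_{27\kappa^2r}(x)\subset U$.

\emph{Step 1.} We show that the current is small:
\begin{equation}\label{smallj}
j(y,s)\le C\kappa^{-1/2}\qquad\text{for }y\in U_{3r}(x),\quad r/\kappa\le s\le3\kappa r .
\end{equation}
Let $P'$ be the box with center $y$, axes $\e_i$ and half-sides $2\kappa s,2s,2s$. Then $U_{8\kappa s}(y)\subset U_{27\kappa^2r}(x)$. For $z\in P'$, compare both $\B_{z,2s}$ and $\zeta$ with $\B_{x,27\kappa^2r}$. The ratios of the radii are at most $27\kappa^3$, so Lemma \ref{means}(i) gives $|\B_{z,2s}-\zeta|\le C\log(2\kappa)$. By Lemma \ref{means}(ii),
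\[
\frac1{|P'|}\int_{P'}w\le C\log^N(2\kappa).
\]
Choose $\eta$ supported in $\overline{P'}$, with $0\le\eta\le1$ and $\eta=1$ on $U_s(y)$, such that
\[
|\e_1\cdot\nabla\eta|\le\frac1{\kappa s},\qquad|\e_2\cdot\nabla\eta|,\ |\e_3\cdot\nabla\eta|\le\frac1s .
\]
Since $g_3\ge g_2=\kappa^2g_1\ge\kappa^2$, we have $|\nabla\eta|_{\zeta,*}^2\le3(\kappa s)^{-2}$. Apply \eqref{cacc} with $\Phi(\tau)=\tau$, using \eqref{compare} and the boundedness of $\varphi$. As $|P'|=64\kappa s^3$ and $\kappa s\le1$,
\[
\int_{U_s(y)}|\J|^2\le C\kappa s^3\Big(1+\frac{\log^N(2\kappa)}{\kappa^2s^2}\Big)\le Cs\,\frac{\log^N(2\kappa)}{\kappa}.
\]
This proves \eqref{smallj}.

\emph{Step 2.} Apply Lemma \ref{divcurl} with $\rho=3\kappa r$, and use \eqref{smallj} and $d\le C$. For $y\in U_{3r}(x)$ and $r/\kappa\le s\le3r$ we obtain
\[
d(y,s)\le C\big(\kappa^{-1}+\kappa^{-1/2}+\kappa r\big)\le C\kappa^{-1/2}.
\]
If $z\in P(x,r)$, then both $U_{\ell_2}(z)$ and $U_r(x)$ lie in $U_{3r}(x)$. Two applications of Lemma \ref{means}(i) give
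\[
|\B_{z,\ell_2}-\zeta|\le C\kappa^{-1/4}\log(6\kappa)\le C .
\]
Lemma \ref{means}(ii) completes the proof.
\end{proof}

We can now reduce the oscillation of $\varphi$ by Moser's logarithmic argument \cite{Moser}.

\begin{Lem}\label{osc}
There is $\theta\in(0,1)$ such that, if $x\in U_{r_*}(x_0)$, $r\le r_1$ and $\Gamma^2\ge|G(\B_{x,r})|$ with $\Gamma>0$, then
\[
\omega\Big(x,\frac r{4\Gamma}\Big)\le\theta\,\omega(x,r)+\Gamma r .
\]
\end{Lem}

\begin{proof}
Use the coordinates $z$ given by $z\mapsto x+\sum_i\ell_iz_i\e_i$. This map sends $U_1$ into $P(x,r)\cap U_r(x)$. With $\rho=r\sqrt{g_1}$, every function $h$ satisfies $|\nabla h|_{\zeta,*}^2=\rho^{-2}|\nabla_zh|^2$. So \eqref{cacc} and \eqref{compare} give
\begin{equation}\label{scaled}
\int\eta^2\Phi'(\varphi)\,w^{-1}|\nabla_z\varphi|^2dz\le C\int\Big(\rho^2\eta^2\Phi'(\varphi)+\frac{\Phi(\varphi)^2}{\Phi'(\varphi)}\,w\,|\nabla_z\eta|^2\Big)dz
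\end{equation}
for $\eta$ supported in $U_1$. By Lemma \ref{box}, $\|w\|_{L^4(U_1)}\le C$.

Write $\omega=\omega(x,r)$ and $M=\sup_{U_r(x)}\varphi$. After replacing $\varphi$ by $-\varphi$ if necessary, we may assume that $\varphi\le M-\omega/2$ on at least half of $U_{1/2}$. Put
\[
\psi=M-\varphi+\rho\ge\rho,\qquad v=\Big(\log\frac{\omega/2+\rho}{\psi}\Big)_+ .
\]
The two functions $\Phi$ used below are Lipschitz on $(-\infty,M]$, and we extend them affinely beyond $M$.

First take $\Phi(\varphi)=1/\psi$. Then $\Phi'=\psi^{-2}\le\rho^{-2}$ and $\Phi^2/\Phi'=1$, so \eqref{scaled} gives $\int_{U_{1/2}}w^{-1}|\nabla_zv|^2\le C$. By H\"older's inequality, $\|\nabla_zv\|_{L^{8/5}(U_{1/2})}\le C$. Since $v$ vanishes on half of $U_{1/2}$, the Sobolev--Poincar\'e inequality yields $\|v\|_{L^{8/3}(U_{1/2})}\le C$.

Next take $\Phi(\varphi)=(v-k)_+/\psi$ with $k\ge0$. On $\{v>k\}$ we have $\Phi'=(1+v-k)\psi^{-2}$, and hence
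\[
\Phi'|\nabla_z\varphi|^2\ge|\nabla_zv|^2,\qquad\rho^2\Phi'\le2+(v-k)^2,\qquad\Phi^2/\Phi'\le(v-k)^2 .
\]
Thus Lemma \ref{sup} applies in $U_{1/2}$ with $a=b=w$, $p=q=4$ and $t=8/3$. It gives $v\le C_0$ in $U_{1/4}$, where $C_0$ is independent of $x$ and $r$. Therefore
\[
\varphi\le M-\tfrac12e^{-C_0}\omega+\rho\qquad\text{in }U_{1/4}.
\]
The image of $U_{1/4}$ contains $U_{\ell_3/4}(x)$. Since $\ell_3\ge r/\Gamma$ and $\rho\le\Gamma r$, the lemma follows with $\theta=1-\frac12e^{-C_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $x\in U_{r_*}(x_0)$ and let $r$ be small. Suppose that $\Gamma\ge1$ and $|G(\B_{x,s})|\le\Gamma^2$ for $r\le s\le\sqrt r$. Let $n$ be the largest integer with $(4\Gamma)^{-n}\sqrt r\ge r$. Iterating Lemma \ref{osc} $n$ times from the radius $\sqrt r$, we obtain
\begin{equation}\label{decay}
\omega(x,r)\le C\theta^n+C\Gamma\sqrt r,\qquad n+1>\frac{\log(1/r)}{2\log(4\Gamma)} .
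\end{equation}

\emph{Step 1. $\B$ is bounded.} By \eqref{log} we may take $\Gamma=C\log^{N/2}(1/r)$. Then $n\ge c\log(1/r)/\log\log(1/r)$, and \eqref{decay} implies $\omega(x,r)\le C\log^{-2}(1/r)$. From \eqref{jomega} and Lemma \ref{divcurl} with $\rho=\sqrt r$,
\[
d(x,r)\le C\log^{-4}(1/r).
\]
Hence $d(x,2^{-i})^{1/2}\le Ci^{-2}$ for large $i$. This is summable, so \eqref{poinc} gives $|\B_{x,r}|\le C$ uniformly in $x$ and $r$.

\emph{Step 2. $\B$ is H\"older continuous.} Now $\Gamma$ can be chosen independent of $r$, and \eqref{decay} gives $\omega(x,r)\le Cr^{2\alpha}$ for some $\alpha\in(0,1/4]$. Using \eqref{jomega} and Lemma \ref{divcurl} as before, we get $d(x,r)\le Cr^{2\alpha}$. By Morrey's Dirichlet growth theorem, $\B$ is of class $C^{0,\alpha}$ near $x_0$.
\end{proof}

\section{Regularity of the steady MHD system with ion slip}

Here $G$ is the metric \eqref{slip}. The matrix $\mu$ in Theorem \ref{general} allows us to treat the boundary by reflection.

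\begin{proof}[Proof of Theorem \ref{regular}]
\emph{Step 1. The potential.} In case (I), let $\D\in C_c^\infty(\Om,\R^3)$. Subtracting the gradient of the solution of a Dirichlet problem turns $\D$ into a smooth element of $V$ with the same curl. So \eqref{weak} gives $\curl\E=0$, and $\E=\nabla\varphi$ with $\varphi\in W^{1,3/2}(\Om)$.

In case (II), a Neumann problem does the same for every $\D\in C^\infty(\overline\Om,\R^3)$. Hence the extension of $\E$ by zero is curl free in $\R^3$. Since the exterior of $\Om$ is connected, $\E=\nabla\varphi$ with $\varphi\in W_0^{1,3/2}(\Om)$.

\emph{Step 2. Interior continuity.} As $\J\times\B+\f\in L^2$, Lemma \ref{classical}(ii) gives $\uu\in H^2\subset C^{0,1/2}(\overline\Om)$. The field $\W=\uu\times\B+\g$ satisfies
\[
|\W\cdot\xi|\le|\uu|\,|\xi\times\B|+|\g|\,|\xi|,
\]
so $|\W|_{\B,*}\le|\uu|+|\g|$ is bounded. By \eqref{form} and Remark \ref{rem}, inequality \eqref{ineq} holds in $\Om$. Also $|\J|_\B\in L^2$ and $|G(\B)|\le1+|\B|^2\in L^3$. Theorem \ref{general} with $\mu=I$ shows that $\B$ is locally H\"older continuous in $\Om$.

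\emph{Step 3. Continuity at the boundary.} Near a boundary point, use normal coordinates $\Psi(y)=\Sigma(y_1,y_2)-y_3\,\nu(\Sigma(y_1,y_2))$, where $\Sigma$ parametrizes $\p\Om$. They are defined in a small ball $U_\varepsilon$, and $\Om$ corresponds to $y_3>0$. Let $A=D\Psi$, and choose $\Sigma$ so that $\det A>0$. For $y_3>0$ put
\[
T=(\det A)A^{-1},\qquad\mu=\frac{A^TA}{\det A},\qquad\tilde\B=T\,\B\circ\Psi,\qquad\tilde\J=T\,\J\circ\Psi,
\]
and $\tilde\varphi=\varphi\circ\Psi$, $\tilde\E=\nabla\tilde\varphi$. Then $\divg\tilde\B=0$, $\curl(\mu\tilde\B)=\tilde\J$ and $\mu_{13}=\mu_{23}=0$. Moreover
\[
T\xi\times T\zeta=(\operatorname{cof}T)(\xi\times\zeta),\qquad\tilde\E\cdot T\xi=(\det A)\,(\E\circ\Psi)\cdot\xi .
\]
By the first identity, $|T\xi|_{T\zeta}$ is comparable to $|\xi|_\zeta$, uniformly in $\zeta$. By the second, the dual norms of $\tilde\E$ and $\E$ are comparable, and $\tilde\E\cdot\tilde\J=(\det A)(\E\cdot\J)\circ\Psi$. Hence \eqref{ineq} holds for the new fields, with other constants.

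Let $Q=\operatorname{diag}(1,1,-1)$. Put $\sigma=1$ in case (I) and $\sigma=-1$ in case (II). Extend to $U_\varepsilon$ by
\[
\mu(Qy)=\mu(y),\qquad\tilde\B(Qy)=-\sigma Q\tilde\B(y),\qquad\tilde\varphi(Qy)=\sigma\tilde\varphi(y).
\]
Every component that is extended oddly has zero trace, by \eqref{BC} and Step 1. So $\tilde\B\in H^1(U_\varepsilon)$, $\divg\tilde\B=0$ and $\tilde\varphi\in W^{1,3/2}(U_\varepsilon)$. The matrix $\mu$ is Lipschitz and commutes with $Q$. Consequently $\tilde\J=\curl(\mu\tilde\B)$ and $\tilde\E=\nabla\tilde\varphi$ satisfy
\[
\tilde\J(Qy)=\sigma Q\tilde\J(y),\qquad\tilde\E(Qy)=\sigma Q\tilde\E(y).
\]
Since $G(\pm Q\zeta)=QG(\zeta)Q$, each term of \eqref{ineq} is even in $y_3$. Thus Theorem \ref{general} applies in $U_\varepsilon$. By compactness, $\B\in C^{0,\alpha}(\overline\Om)$ for some $\alpha\in(0,1/2]$.

\emph{Step 4. Smoothness.} Let the data be smooth. Suppose that $\uu,\B\in C^{k,\alpha}(\overline\Om)$, which we know for $k=0$. Then $\varphi\in H^1(\Om)$, and $a=R(x,\B)^{-1}$ is uniformly elliptic and of class $C^{k,\alpha}$. We have
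\[
\J=a(\nabla\varphi+\W),\qquad\divg\J=0 .
\]
In case (I), $\B\times\nu=0$ implies $\J\cdot\nu=0$ on $\p\Om$. In case (II), $\varphi=0$ on $\p\Om$. Lemma \ref{classical}(iii) gives $\J\in C^{k,\alpha}(\overline\Om)$, and then (i) gives $\B\in C^{k+1,\alpha}(\overline\Om)$.

The field $\f+\J\times\B-(\uu\cdot\nabla)\uu$ lies in $L^6$ if $k=0$, and in $C^{k-1,\alpha}(\overline\Om)$ if $k\ge1$. In both cases (ii) gives $\uu\in C^{k+1,\alpha}(\overline\Om)$. Induction on $k$ finishes the proof.
\end{proof}

\section{Unbounded solutions without slow variation}

We first choose the potential and the current, and then find a resistivity that relates them. The potential is very flat near the poles. Related examples for scalar equations appear in \cite{Zhong,Guerra}. Here we also add an azimuthal current, which makes the magnetic field grow.

\begin{proof}[Proof of Theorem \ref{example}]
Fix an integer $m\ge2$ with $1/(m-1)\le\delta$, and put $\sigma=1/(m+1)$. In spherical coordinates $(r,\vartheta,\phi)$, write $t=\log(1/r)$, $c=\cos\vartheta$ and $S=\sin\vartheta$. In $O$ we have $t>1$. Define
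\[
\Theta(c)=\int_0^c(1-\tau^2)^m\,d\tau,\qquad W=t^{-1-\sigma}+t^{-2\sigma}S^{2m},\qquad Z=t^{-1-\sigma}+t^{-\sigma}S^{2m+2}.
\]
Since $t^{-2\sigma}S^{2m}=(t^{-1-\sigma})^\sigma(t^{-\sigma}S^{2m+2})^{1-\sigma}$, we have $W\le2Z$.

\emph{Step 1. The magnetic field.} Let $\chi(r)$ be a smooth cutoff with $0\le\chi\le1$, equal to $1$ for $r\le1/e$ and to $0$ for $r\ge1/2$. Put
\[
\J'=\chi(r)\,r^{-1}t^{-2\sigma}S^{2m+1}\e_\phi,\qquad\B(x)=WS\,\e_\phi+\frac1{4\pi}\int\frac{\J'(y)\times(x-y)}{|x-y|^3}\,dy .
\]
The field $\J'$ is divergence free, smooth away from $0$, and bounded by $C/r$. Hence $\B\in H^1(O,\R^3)$, $\B$ is smooth away from $0$, and $\divg\B=0$. Its curl is $\J=\curl(WS\,\e_\phi)+\J'$.

In the integral, the region $|y|<2|x|$ contributes $O(1)$. In the remaining region, replacing $x-y$ by $-y$ changes the integral by $O(1)$. The third component of $\e_\phi\times(-\e_r)$ is $S$. Integrating in the angles and then in the radius, we find
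\begin{equation}\label{growth}
B_3(x)=c_1\,t^{1-2\sigma}+O(1),\qquad c_1>0 .
\end{equation}
In particular $|\B(x)|\to\infty$ as $x\to0$.

\emph{Step 2. The electric field.} Let $\E=\nabla\big(t^{-\sigma}\Theta(c)\big)$. Then $\E\in L^2(O,\R^3)$ and $\curl\E=0$ in $O$. Direct computation gives
\[
r\E=\sigma t^{-1-\sigma}\Theta(c)\,\e_r-t^{-\sigma}S^{2m+1}\e_\vartheta,\qquad r\J=cW_1\e_r-SW_2\e_\vartheta+t^{-2\sigma}S^{2m+1}\e_\phi,
\]
where $W_1=2t^{-1-\sigma}+(2m+2)t^{-2\sigma}S^{2m}$ and $W_2=W-\p_tW$. Both $W_1$ and $W_2$ lie between $W$ and $(2m+2)W$. Since $c\,\Theta(c)\ge\Theta(1)c^2$, there is $c_2>0$ such that
\[
r^2\,\E\cdot\J\ge W\big(\sigma\Theta(1)\,t^{-1-\sigma}c^2+t^{-\sigma}S^{2m+2}\big)\ge c_2WZ>0 .
\]
For the second inequality, distinguish $c^2\ge1/2$ and $S^2\ge1/2$. On the other hand,
\[
r^2|\J|^2\le CW^2\le CWZ,\qquad r^2|\E|^2\le t^{-2-2\sigma}+t^{-2\sigma}S^{4m+2}\le t^\sigma WZ .
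\]
After multiplying $\E$ by a large constant, we therefore have
\begin{equation}\label{dist}
2|\J|^2\le\E\cdot\J,\qquad|\E|^2\le Ct^\sigma\,\E\cdot\J\qquad\text{in }O\setminus\{0\}.
\end{equation}

\emph{Step 3. The resistivity.} In $O\setminus\{0\}$ define the smooth symmetric matrix
\[
R_0=I+\frac{(\E-\J)\otimes(\E-\J)}{(\E-\J)\cdot\J}.
\]
Then $R_0\J=\E$. By \eqref{dist}, $(\E-\J)\cdot\J\ge\frac12\E\cdot\J$ and $|\E-\J|\le|\E|$. Hence $I\le R_0\le Ct^\sigma I$.

Choose $\chi_1\in C_c^\infty(-1,1)$ with $0\le\chi_1\le1$ and $\chi_1(0)=1$. Set $R(0,\zeta)=I$ and
\[
R(x,\zeta)=I+\chi_1\big(\zeta_3-B_3(x)\big)\,\big(R_0(x)-I\big),\qquad x\ne0 .
\]
By \eqref{growth}, for $\zeta$ in a bounded set we have $R=I$ near $x=0$. So $R$ is smooth on $O\times\R^3$. Wherever $R\ne I$, \eqref{growth} also gives $t^{1-2\sigma}\le C(1+|\zeta|)$. Since $\sigma/(1-2\sigma)=1/(m-1)\le\delta$, we obtain $I\le R\le C(1+|\zeta|)^\delta I$. Finally $R(x,\B)\curl\B=\E$, so $\B$ solves \eqref{model}.
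\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} D. R. Adams, \emph{Traces of potentials arising from translation invariant operators}, Ann. Scuola Norm. Sup. Pisa (3) 25 (1971), 203--217.

\bibitem{AS} C. Amrouche and N. Seloula, \emph{$L^p$-theory for vector potentials and Sobolev's inequalities for vector fields: application to the Stokes equations with pressure boundary conditions}, Math. Models Methods Appl. Sci. 23 (2013), 37--92.

\bibitem{CW} D. Chae and J. Wolf, \emph{On partial regularity for the steady Hall magnetohydrodynamics system}, Comm. Math. Phys. 339 (2015), 1147--1166.

\bibitem{CPSC} V. Chiad\`o Piat and F. Serra Cassano, \emph{Some remarks about the density of smooth functions in weighted Sobolev spaces}, J. Convex Anal. 1 (1994), 135--142.

\bibitem{Cowling} T. G. Cowling, \emph{Magnetohydrodynamics}, Interscience, 1957.

\bibitem{CDK} G. Csat\'o, B. Dacorogna and O. Kneuss, \emph{The Pullback Equation for Differential Forms}, Birkh\"auser, 2012.

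\bibitem{FJNZ} J. Fan, X. Jia, G. Nakamura and Y. Zhou, \emph{On well-posedness and blowup criteria for the magnetohydrodynamics with the Hall and ion-slip effects}, Z. Angew. Math. Phys. 66 (2015), 1695--1706.

\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{Guerra} A. Guerra, \emph{On the sharp H\"older exponent in the De Giorgi--Nash--Moser theory}, arXiv:2606.28244.

\bibitem{Hor} L. H\"ormander, \emph{The Weyl calculus of pseudo-differential operators}, Comm. Pure Appl. Math. 32 (1979), 359--443.

\bibitem{KK02} K. Kang and S. Kim, \emph{On the H\"older continuity of solutions of a certain system related to Maxwell's equations}, SIAM J. Math. Anal. 34 (2002), 87--100.

\bibitem{KK11} K. Kang and S. Kim, \emph{Elliptic systems with measurable coefficients of the type of Lam\'e system in three dimensions}, J. Differential Equations 251 (2011), 2466--2493.

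\bibitem{Maiellaro} M. Maiellaro, \emph{Uniqueness of MHD thermodiffusive mixture flows with Hall and ion-slip effects}, Meccanica 12 (1977), 9--14.

\bibitem{Moser} J. Moser, \emph{A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations}, Comm. Pure Appl. Math. 13 (1960), 457--468.

\bibitem{MS} G. Mulone and V. A. Solonnikov, \emph{On an initial boundary-value problem for the equation of magnetohydrodynamics with the Hall and ion-slip effects}, J. Math. Sci. 87 (1997), 3381--3392.

\bibitem{MSt} M. K. V. Murthy and G. Stampacchia, \emph{Boundary value problems for some degenerate-elliptic operators}, Ann. Mat. Pura Appl. (4) 80 (1968), 1--122.

\bibitem{Tro} G. M. Troianiello, \emph{Elliptic Differential Equations and Obstacle Problems}, Plenum Press, 1987.

\bibitem{Tru} N. S. Trudinger, \emph{On the regularity of generalized solutions of linear, non-uniformly elliptic equations}, Arch. Rational Mech. Anal. 42 (1971), 50--62.

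\bibitem{Yin02} H.-M. Yin, \emph{Optimal regularity of solution to a degenerate elliptic system arising in electromagnetic fields}, Commun. Pure Appl. Anal. 1 (2002), 127--134.

\bibitem{Yin04} H.-M. Yin, \emph{Regularity of weak solution to Maxwell's equations and applications to microwave heating}, J. Differential Equations 200 (2004), 137--161.

\bibitem{Zeng} Y. Zeng, \emph{Steady states of Hall-MHD system}, J. Math. Anal. Appl. 451 (2017), 757--793.

\bibitem{ZZ} Y. Zeng and Z. Zhang, \emph{Existence, regularity and uniqueness of weak solutions with bounded magnetic fields to the steady Hall-MHD system}, Calc. Var. Partial Differential Equations 59 (2020); arXiv:2002.05103.

\bibitem{Zhong} X. Zhong, \emph{Discontinuous solutions of linear, degenerate elliptic equations}, J. Math. Pures Appl. (9) 90 (2008), 31--41.

\end{thebibliography}

\end{document}
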